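\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ol}{\overline}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[Exact growth of minimal graphs]{On the exact growth of minimal graphs over domains containing a halfplane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u>0$ be a minimal graph vanishing on the boundary of a simply connected domain $D$. Assume that $D$ contains a sector of opening greater than $\pi$, or that it contains a halfplane and has connected complement. We prove that the maximum of $u$ on $|z|=r$ is asymptotic to a positive multiple of the maximum of $\re F$, where $F$ maps $D$ conformally onto the right halfplane and fixes infinity. Examples show the role of the hypotheses.
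\end{abstract}

\maketitle

\section{Introduction}

Let $D\ne\CC$ be an unbounded domain. We study solutions $u\in C^2(D)\cap C(\ol D)$ of
\begin{equation}\label{eq:bvp}
\left\{
\begin{aligned}
&\operatorname{div}\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=0,\quad u>0\quad\text{in }D,\\
&u=0\quad\text{on }\partial D,
\end{aligned}\right.
\end{equation}
and ask to what extent $D$ determines the growth of
$$M(r)=\sup\{u(z):z\in D,\ |z|=r\}.$$

By a theorem of Nitsche \cite[p.~256]{Nitsche}, there is no solution when $D$ lies in a sector of opening less than $\pi$. Inside a halfplane, growth ranging from linear to exponential occurs \cite{LW}. Larger domains force slower growth. Lundberg and Weitsman \cite[Theorem 2.1]{LW} proved that $M(r)=O(r)$ if $D$ is bounded by a Jordan arc and contains a sector of opening $\lambda>\pi$. They asked whether this bound holds whenever $D$ contains a halfplane \cite[Problem 3]{LW}. Under the hypotheses of their theorem, Weitsman \cite{W21} improved the bound to $M(r)\le r^{\pi/\lambda+o(1)}$. Together with earlier lower estimates, this gives the order of $u$ when $D$ is asymptotic to such a sector.

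We shall replace these bounds by an asymptotic formula, valid for each individual domain and in the whole range $\pi\le\lambda\le2\pi$ (see Theorem \ref{thm:main} in Section 2). If $F$ maps $D$ conformally onto the right halfplane and fixes infinity, then
$$M(r)\sim c\max_{|z|=r}\re F(z),\qquad 0<c<\infty .$$
Thus all solutions on $D$ grow at the same rate, and that rate is found by solving a linear problem. No regularity of $\partial D$ is assumed, and $D$ need not be asymptotic to a sector. For $\lambda>\pi$ we require only that $D$ be simply connected. For $\lambda=\pi$ we also require that its complement be connected, as it is when $\partial D$ is a Jordan arc.

It follows that $M(r)/r^{\pi/\lambda}$ always has a finite limit, and we determine when this limit is positive. For domains with a regular boundary we obtain $M(r)\sim C\exp(\pi\int^r dt/(t\Theta(t)))$, where $\Theta(t)$ is the angular measure of $D\cap\{|z|=t\}$.

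The examples of Section 3 show that the formula fails for $\lambda<\pi$, and that it fails for $\lambda=\pi$ if two boundary arcs are allowed. Some open questions are collected in Section 4.

\section{Asymptotic Estimates on Growth}

We write $z=x+iy$, $S_\lambda=\{|\arg z|<\lambda/2\}$, $H=S_\pi$, $K=\CC\setminus D$ and $W=\sqrt{1+|\nabla u|^2}$. Gradients are regarded as complex numbers.

Let $D\supset H$ be simply connected. A conformal map of $D$ onto $H$ has a limit along the positive real axis \cite[Proposition 2.14]{Pom}. We can therefore choose such a map $F$ with $F(t)\to\infty$ as $t\to+\infty$. The function $V=\re F$ is then unique up to a positive factor. We extend $u$ and $V$ by zero to $K$, and put
$$B(r)=\sup_{|z|=r}V(z).$$

\begin{thm}\label{thm:main}
Let $D\neq\CC$ be a simply connected domain containing $S_\lambda$, where $\pi\le\lambda\le2\pi$. If $\lambda=\pi$, assume that $\CC\setminus D$ is connected. Then for every solution $u$ of \eqref{eq:bvp} there is a constant $c\in(0,\infty)$ such that
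\begin{equation}\label{eq:main}
\lim_{r\to\infty}\frac{M(r)}{B(r)}=c .
\end{equation}
Moreover, $u(z)=cV(z)+o(V(|z|))$ uniformly as $z\to\infty$ in $S_\lambda$.
\end{thm}

Like Weitsman \cite{W21}, we compare the graph with a plane domain by means of a quasiconformal map. He uses the vertical projection over a smaller sector. We need a map onto all of $D$, and the projection can have unbounded distortion there. Instead we use the balls that touch both the graph and the base plane. The resulting map is the hyperbolic Gauss map studied by Epstein \cite{Ep}. We show that it is quasiconformal (Lemma \ref{lem:phi}), estimate its dilatation (Lemma \ref{lem:key}), and deduce that it is conformal at infinity (Lemma \ref{lem:conf}).

\subsection{Proof of Theorem \ref{thm:main}}

Constants $C$ may depend on $u$ and $F$. Let $\Omega_R$ be the component of $D\cap\{|z|<R\}$ that contains $H\cap\{|z|<R\}$. We begin with the properties of $F$. Parts (a)--(c) below hold for every simply connected domain $D\ne\CC$ containing $H$.

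\begin{lemma}\label{lem:F}
\begin{enumerate}
\item[(a)] $F(z)\to\infty$ as $z\to\infty$ in $H$.
\item[(b)] $V(t)/t$ is nonincreasing for $t>0$, and $V(t)\to\infty$. For large $R$ we have $|F|\le CV(R)$ on $\Omega_R$.
\item[(c)] $V$ is continuous on $\CC$, and $V(-\bar z)\le V(z)$ for $z\in H$. Hence $B(r)$ is attained in $\ol H$, and $V(r)\le B(r)\le CV(r)$ for large $r$.
\item[(d)] If a curve in $D$ tends to $\infty$ and $u\ge t>0$ on it, then $F\to\infty$ along it.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $s$, let $\gamma_s$ be the arc of $D\cap\{|z|=s\}$ through the point $s$. This crosscut divides $D$ into two domains, $I_s\supset\Omega_s$ and $O_s\supset S_\lambda\cap\{|z|>s\}$.

(a) By the length--area inequality, the spherical length of $F(\gamma_{s_n})$ tends to zero for some $s_n\to\infty$. Since $F(s_n)\to\infty$, the curves $F(\gamma_{s_n})$ lie outside half-disks $H\cap\{|\zeta|<L_n\}$ with $L_n\to\infty$. These half-disks contain $F(1)$, so they lie in $F(I_{s_n})$. Thus
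\begin{equation}\label{eq:outer}
\inf_{O_{s_n}}|F|\to\infty ,
\end{equation}
which gives (a).

(b) The Schwarz--Pick lemma in $H$ gives $|F'(t)|\le V(t)/t$. So $V(t)/t$ is nonincreasing, and $|F(s)-F(R)|\le V(R)$ for $R<s<2R$. The arcs $\gamma_s$, $R<s<2R$, form a family of modulus at least $(\log2)/2\pi$. The curves crossing the annulus $V(R)<|\zeta-F(R)|<LV(R)$ have modulus $2\pi/\log L$. Hence, for an absolute constant $L$, some $F(\gamma_s)$ lies in the disk $|\zeta-F(R)|\le LV(R)$. The part of $H$ outside this disk is connected and contains $F(t)$ for large $t$, so it lies in $F(O_s)$. Consequently $|F-F(1)|\le2LV(R)$ on $\Omega_R$. As $F(R)\to\infty$, the remaining assertions follow.

(c) Let $\mathfrak g(z,t)$ be the Green function of $D$ with pole $t>0$, extended by zero. The function $\mathfrak g(-\bar z,t)-\mathfrak g(z,t)$ is subharmonic and bounded above in $H$, and vanishes on $\partial H$. It is therefore nonpositive. Since
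$$\mathfrak g(z,t)=\tfrac12\log\Big(1+\frac{4V(z)V(t)}{|F(z)-F(t)|^2}\Big),$$
the quotients $\mathfrak g(z,t)/\mathfrak g(1,t)$ tend to $V(z)/V(1)$ as $t\to\infty$, uniformly on each $\Omega_R$. This proves the inequality in (c). It also shows that for large $t$ the quotients are uniformly bounded on $|z|\le R$. Thus in $D\cap\{|z|<R\}$ the function $V$ is at most a multiple of the harmonic measure of the circle $|z|=R$. All boundary points of $D$ are regular, so $V$ is continuous.

(d) If the assertion fails, then by \eqref{eq:outer} the curve eventually stays in some $I_s$.

Suppose first that $K$ is connected. Join $s$ to $\infty$ by a simple arc in $I_s$, and add the ray $[s,\infty)$. The resulting curve lies in $D$ and crosses $\gamma_s$ exactly once. It therefore separates the endpoints of $\gamma_s$, which is impossible because they belong to $K$.

Suppose next that $\lambda>\pi$. Then $I_s$ lies in a sector of opening less than $\pi$, so $u\le\sup_{\gamma_s}u$ in $I_s$ by Nitsche's theorem. Let $\psi$ be a cutoff function equal to $1$ for $s+2\le|z|\le R$ and supported in $s+1\le|z|\le2R$, with Dirichlet integral bounded independently of $R$. Test the equation in $I_s$ with $\psi^2(u-\e)_+$, and let $\e\to0$ and $R\to\infty$. This shows that $|\nabla u|^2/W$, and hence the smaller function $W-1$, is integrable on $I_s\cap\{|z|>s+2\}$. But on each large circle $|z|=r$, some arc in $I_s$ joins the curve to $K$, so the integral of $|\nabla u|$ over $I_s\cap\{|z|=r\}$ is at least $t$. By Jensen's inequality the integral of $W-1$ there is at least $\sqrt{4\pi^2r^2+t^2}-2\pi r$. This is not integrable in $r$, a contradiction.
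\end{proof}

The next lemma gives the parametrization used in \cite{LW} for Jordan arcs. We verify it under our hypotheses. Let $\Sigma$ be the graph of $u$ over $D$, and write $\zeta=\xi+i\eta$.

\begin{lemma}\label{lem:param}
There is a sense-preserving harmonic diffeomorphism $f:H\to D$ such that $\zeta\mapsto(f(\zeta),2\xi)$ is a conformal parametrization of $\Sigma$.
\end{lemma}

\begin{proof}
Let $t\in(0,u(1))$ be a regular value of $u$, and let $D_t$ be the component of $\{u>t\}$ containing $1$. By the maximum principle, $\partial D_t$ contains no closed curve. So each of its components $\Gamma$ is a smooth arc tending to $\infty$ in both directions. Let $E_\Gamma$ be the side of $\Gamma$ that does not contain $D_t$. These sides are pairwise disjoint.

The side $E_\Gamma$ meets $K$. Otherwise $t-u$ would be a bounded solution of \eqref{eq:bvp} on a component of $E_\Gamma\cap\{u<t\}$, whereas every solution is unbounded \cite[Proposition 2.3]{LW}. The other side does not meet $K$. Otherwise some bounded crosscut of $D$ would cross $\Gamma$ exactly once, and so separate the two ends of $\Gamma$ in $D$. This is impossible, since $F$ is bounded on the crosscut and tends to $\infty$ along both ends, by Lemma \ref{lem:F}(b),(d). Hence $K\subset E_\Gamma$, and $\partial D_t$ is a single arc.

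Test the equation in $D_t$ with $\psi\min(u-t,R)$, where $\psi$ is a standard cutoff function for the disk $|z|<R$. Since $W\le1+|\nabla u|^2/W$, we find that the graph over $D_t$ has area $O(R^2)$ in the ball of radius $R$ about the origin of $\RR^3$. Logarithmic cutoff functions then show that its double is parabolic. So the graph over $\ol{D_t}$ is conformally $\ol H$. The positive harmonic function $u-t$ vanishes on its boundary, and is thus a multiple of the real part of the conformal coordinate.

Let $u^*$ be a harmonic conjugate of $u$ on $\Sigma$. We have shown that $\zeta=(u+iu^*)/2$ maps $D_t$ bijectively onto $\{\xi>t/2\}$. Letting $t\to0$, we see that it maps $D$ bijectively onto $H$. Take $f$ to be its inverse.
\end{proof}

Write $f=h+\bar g$ with $h,g$ analytic. Conformality means that $h'g'=-1$. With $G=1/h'=-g'$ we have $0<|G|<1$, and the metric of $\Sigma$ is $(|G|+1/|G|)|d\zeta|$. If $\pm\kappa$ are the principal curvatures, direct calculation gives
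\begin{equation}\label{eq:formulas}
\nabla u=\frac{2\ol G}{1-|G|^2},\qquad W=\frac{1+|G|^2}{1-|G|^2},\qquad
\kappa=\frac{2|G||G'|}{(1+|G|^2)^2}.
\end{equation}
By the Schwarz--Pick lemma,
\begin{equation}\label{eq:SP}
2\xi|G'|\le1-|G|^2 .
\end{equation}
With $z=f(\zeta)$, define
$$\Phi(\zeta)=z+\frac{u\nabla u}{1+W}=f(\zeta)+2\xi\,\ol{G(\zeta)} .$$

\begin{lemma}\label{lem:phi}
The map $\Phi$ is a quasiconformal diffeomorphism of $H$ onto $D$, with complex dilatation
\begin{equation}\label{eq:mu}
\mu=\frac{2\xi\,G\,\ol{G'}}{1+|G|^2},\qquad|\mu|\le\frac12 .
\end{equation}
Moreover, $u(\Phi(\zeta))\ge2\xi$ and $\dist(\Phi(\zeta),K)\ge\xi$.
\end{lemma}

\begin{proof}
We first show that $\Psi=u^2+|z|^2$ is convex on $\CC$. (This expresses convexity of $\Sigma$ in hyperbolic space; cf.\ \cite{GSS}.) In $D$, half the Hessian of $\Psi$ equals $\mathrm{I}+uW\,\mathrm{II}$, where $\mathrm I$ and $\mathrm{II}$ are the fundamental forms of $\Sigma$. It is positive definite, because \eqref{eq:formulas} and \eqref{eq:SP} give
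$$uW\kappa=\frac{2\xi|G'|}{1-|G|^2}\cdot\frac{2|G|}{1+|G|^2}<1 .$$
At points of $K$, the function $|z|^2$ touches $\Psi$ from below. So the continuous function $\Psi$ has a local supporting plane at every point, and is convex.

Fix $z=f(\zeta)$, and let $u,\nabla u,W$ denote values at $z$. The tangent plane inequality for $\Psi$ reads
$$|z'-z-u\nabla u|^2+u(z')^2\ge u^2W^2\qquad(z'\in\CC).$$
So the open ball $\mathcal B\subset\RR^3$ with center $(z+u\nabla u,0)$ and radius $uW$ contains no point $(z',u(z'))$. In particular its projection lies in $D$. It is tangent to $\Sigma$ at $X=(z,u)$.

Let $\beta_\zeta$ be the closed ball that is tangent to $\Sigma$ from below at $X$ and rests on the base plane. It has radius $\rho=uW/(1+W)\ge\xi$ and center $(\Phi(\zeta),\rho)$. Since $\rho<uW$, we have $\beta_\zeta\setminus\{X\}\subset\mathcal B$. Thus $\beta_\zeta$ meets $\Sigma$ only at $X$, its projection lies in $D$, and $u(\Phi(\zeta))\ge2\rho$. This proves the last two assertions.

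Two balls resting on the same point are nested, so $\Phi$ is injective. Given $w\in D$, enlarge a ball resting on $w$ until it first meets $\Sigma$. It is then some $\beta_\zeta$, so $\Phi$ is onto. Finally, $\Phi_\zeta=1/G+\ol G$ and $\Phi_{\bar\zeta}=2\xi\ol{G'}$. With \eqref{eq:SP}, this gives \eqref{eq:mu}.
\end{proof}

Put $\chi=F\circ\Phi$. This quasiconformal map of $H$ onto itself extends homeomorphically to the boundary. It fixes $\infty$, by Lemma \ref{lem:F}(d) applied to the curve $\Phi([1,\infty))$. By reflection, it extends to a quasiconformal map of the plane.

The following lemma is the main step. As in \cite{LW}, we use the fact that $x$ is harmonic on $\Sigma$.

\begin{lemma}\label{lem:key}
The function $G$ has an angular limit $G_\infty\in[0,1)$ at infinity, and
\begin{equation}\label{eq:key}
\iint_{H\cap\{|\zeta|>1\}}\frac{\xi^2|G'(\zeta)|^2}{|\zeta|^2}\,d\xi\,d\eta<\infty .
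\end{equation}
\end{lemma}

\begin{proof}
Let $Z=h+g$, so that $\re Z=\re f$ and $Z'=1/G-G$. Put $v=(\re f)_+$ in $H$ and $v=0$ elsewhere.

The function $v$ is continuous. Indeed, suppose that $\zeta_n$ tends to a finite point of $\partial H$ and $v(\zeta_n)\ge\e>0$. Then $\re\Phi(\zeta_n)\ge\e/2$ for large $n$, and $\Phi(\zeta_n)$ has no limit point in $D$. So $\Phi(\zeta_n)\to\infty$ in $H$, and $\chi(\zeta_n)\to\infty$ by Lemma \ref{lem:F}(a), which is false. Hence $v$ is continuous and subharmonic in the plane. Also $v\not\equiv0$, since $H\subset D$.

\smallskip
{\bf Step 1:} \emph{$Z'$ is nearly constant in the mean.}
Let $\Delta_R=H\cap\{|\zeta|<R\}$. If $p\ge0$ is harmonic in $\Delta_R$ and vanishes on the diameter, then the Poisson formula for its odd extension gives
\begin{equation}\label{eq:hopf}
p\le Cp_\xi(0)\,\xi,\qquad|D^2p|\le Cp_\xi(0)/R\qquad\text{in }\Delta_{R/2}.
\end{equation}

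Throughout this proof, $R=2^k$. Let $v_k$ be the harmonic function in $\Delta_R$ with boundary values $v$, and let $\Lambda_k=\partial_\xi v_k(0)$. We consider only large $k$, so that $0<\Lambda_k\le\Lambda_{k+1}$. Put
$$d_k=1-\frac{\Lambda_k}{\Lambda_{k+1}},\qquad
\delta_k=\sum_{j\ge k,\ \Lambda_j\le2\Lambda_k}2^{k-j}d_j ,$$
so that $d_k\le\delta_k\le2$. For $0<\gamma\le1$ we have $1-t\le(1-t^\gamma)/\gamma$ on $[0,1]$, and hence
\begin{equation}\label{eq:sum}
\sum_k\Lambda_k^{-\gamma}\delta_k\le4\sum_j\Lambda_j^{-\gamma}d_j
\le\frac4\gamma\sum_j(\Lambda_j^{-\gamma}-\Lambda_{j+1}^{-\gamma})<\infty .
\end{equation}
We claim that
\begin{equation}\label{eq:flat}
\iint_{\Delta_{R/2}}e_k^2\le CR^2\delta_k,\qquad\text{where }e_k=\min\{1,|Z'/\Lambda_k-1|\}.
\end{equation}
This is trivial if $d_k>1/2$, so assume that $\Lambda_{k+1}\le2\Lambda_k$.

The difference $v_k-v$ is the Green potential in $\Delta_R$ of the positive measure $\nu$ given by the Laplacian of $v$. The Green function of $\Delta_R$ for a unit mass at $\zeta$ increases with $R$, and its $\xi$-derivative at the origin is $\pi^{-1}\xi(|\zeta|^{-2}-R^{-2})$. Subtracting the potentials for $R$ and $2R$ and using Fatou's lemma, we get
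$$\Lambda_{k+1}-\Lambda_k\ge\frac3{4\pi R^2}\int_{\Delta_R}\xi\,d\nu .$$
In $\Delta_R$ we have $v_k-v\le v_{k+1}\le C\Lambda_k\xi$ by \eqref{eq:hopf}. The energy identity for Green potentials now yields
\begin{equation}\label{eq:energy}
\iint_{\Delta_R}|\nabla(v_k-v)|^2=\int_{\Delta_R}(v_k-v)\,d\nu\le CR^2\Lambda_k^2d_k .
\end{equation}

Next let $n\ge k$ satisfy $\Lambda_n\le2\Lambda_k$. Apply \eqref{eq:hopf} to $v_n$ and to the nonnegative functions $v_{j+1}-v_j$, $k\le j<n$. This gives
$$|D^2v_k|\le C\Lambda_k\Big(2^{-n}+\sum_{k\le j<n}2^{-j}d_j\Big)\quad\text{in }\Delta_{R/2}.$$
If every $n\ge k$ is admissible, let $n\to\infty$. Otherwise take the largest admissible $n$. Then $\sum_{j=k}^nd_j\ge1-\Lambda_k/\Lambda_{n+1}\ge1/2$, so $2^{-n}\le2\sum_{j=k}^n2^{-j}d_j$. In both cases $|D^2v_k|\le C\Lambda_k\delta_k/R$, and therefore $|\nabla v_k-\Lambda_k|\le C\Lambda_k\delta_k$ in $\Delta_{R/2}$. With \eqref{eq:energy}, we obtain
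$$\iint_{\Delta_{R/2}}|\nabla v/\Lambda_k-1|^2\le CR^2\delta_k .$$
Almost everywhere, $\nabla v$ is either $\ol{Z'}$ or $0$. So \eqref{eq:flat} follows.

\smallskip
{\bf Step 2:} \emph{A pointwise bound.}
Consider the sense-preserving univalent harmonic maps of the unit disk that fix $0$ and have analytic part $\zeta+a_2\zeta^2+\cdots$. For these maps, $|a_2|$ and the distance from $0$ to the complement of the image are bounded by absolute constants (\cite{CS}; see also \cite[Chapter 6]{Duren}). Composing $f$ with M\"obius maps, we obtain an absolute constant $A\ge1$ such that
\begin{equation}\label{eq:CS}
|G'/G|\le A/\xi,\qquad v(\zeta)\le\dist(f(\zeta),K)\le A\xi/|G(\zeta)| .
\end{equation}

Let $Q_k=\{0<\xi<R/4,\ |\eta|<R/4\}\subset\Delta_{R/2}$, and let $\zeta_1$ lie on the right side of $Q_k$. By \eqref{eq:CS},
$$v(\zeta)\le\frac{CR}{|G(\zeta_1)|}\Big(\frac R\xi\Big)^A\quad\text{in }\Delta_{2R}.$$
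For a nonnegative subharmonic function $v$ and any $\gamma>0$, the value of $v^\gamma$ at the center of a disk is at most $C_\gamma$ times its mean over the disk (apply \cite[Theorem 9.20]{GT} to mollifications). From now on fix $\gamma=1/(2A)$. Using disks of radius $R$, we get $v\le CR/|G(\zeta_1)|$ on $\ol{\Delta_R}$. Hence $\Lambda_k\le C/|G(\zeta_1)|$. That is, for some $C_1\ge4$ independent of $k$,
\begin{equation}\label{eq:side}
|G|\le C_1/\Lambda_k\quad\text{on the right side of }Q_k .
\end{equation}

\smallskip
{\bf Step 3:} \emph{Gaining a power of $\Lambda_k$.}
Define $G_k\in(0,1)$ by $1/G_k-G_k=\Lambda_k$. Then $G_k\le1/\Lambda_k$, and $G_k$ decreases to a limit $G_\infty\in[0,1)$. The identity $Z'-\Lambda_k=(G_k-G)(1+GG_k)/(GG_k)$ gives
\begin{equation}\label{eq:GZ}
|G-G_k|\le2|G|\,|Z'/\Lambda_k-1| .
\end{equation}
We claim that
\begin{equation}\label{eq:gain}
\iint_{Q_k}|G-G_k|^2\le CR^2\Lambda_k^{-\gamma}\delta_k .
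\end{equation}
Put $T=(\Lambda_k^{1/2}/C_1)^{1/A}$. If $T<2$, then $\Lambda_k$ is bounded by a constant, and the claim follows from \eqref{eq:flat} because $|G-G_k|\le2e_k$. So assume $T\ge2$, and set
$$E=Q_k\cap\{|G|>C_1/\Lambda_k\},\qquad E'=Q_k\cap\{|G|>\Lambda_k^{-1/2}\}.$$
On $E$ we have $|Z'|\le\Lambda_k/4+1\le\Lambda_k/2$, so $e_k\ge1/2$. By \eqref{eq:flat}, the area of $E$ satisfies $|E|\le CR^2\delta_k$.

If $\xi+i\eta\in E'$, then \eqref{eq:CS} shows that $|G|>C_1/\Lambda_k$ on the segment from $\xi+i\eta$ to $T\xi+i\eta$. By \eqref{eq:side} this segment cannot leave $Q_k$, so it lies in $E$. Comparing horizontal sections, we find
$$|E'|\le\frac{|E|}{T-1}\le CR^2\Lambda_k^{-\gamma}\delta_k .$$
On $E'$ we use $|G-G_k|\le2$. On $Q_k\setminus E'$, \eqref{eq:GZ} and $G_k\le1/\Lambda_k$ give $|G-G_k|\le2\Lambda_k^{-1/2}e_k$, and we use \eqref{eq:flat}. This proves \eqref{eq:gain}.

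\smallskip
To finish, let $\zeta\in H$ with $R/16\le|\zeta|\le R/8$. The disk of radius $\xi/2$ about $\zeta$ lies in $Q_k$. Both $|G(\zeta)-G_k|^2$ and $\xi^2|G'(\zeta)|^2$ are at most a constant times the mean of $|G-G_k|^2$ over this disk. By \eqref{eq:gain} and \eqref{eq:sum}, the first bound gives the angular limit $G_\infty$. By Fubini's theorem, the second shows that this half-annulus contributes at most $C\Lambda_k^{-\gamma}\delta_k$ to \eqref{eq:key}. These contributions are summable by \eqref{eq:sum}, and bounded $\zeta$ are covered by \eqref{eq:SP}.
\end{proof}

We now apply a theorem of Gutlyanski\u\i\ and Martio \cite{GM}; see also \cite[Theorem 2]{Sh}. It is stated there at the origin, and inversion gives the following form.

\begin{thmA}
Let $\chi$ be a quasiconformal map of the plane with complex dilatation $\mu$. Suppose that
$$\iint_{|\zeta|>1}\frac{|\mu|^2}{|\zeta|^2}\,d\xi\,d\eta<\infty
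\quad\text{and that}\quad
\lim_{R\to\infty}\iint_{1<|\zeta|<R}\frac{\mu}{\zeta^2}\,d\xi\,d\eta$$
exists and is finite. Then $\chi(\zeta)/\zeta$ has a finite nonzero limit as $\zeta\to\infty$.
\end{thmA}

\begin{lemma}\label{lem:conf}
There is $b\in(0,\infty)$ such that $F(\Phi(\zeta))/\zeta\to b$ as $\zeta\to\infty$ in $H$.
\end{lemma}

\begin{proof}
The first hypothesis of Theorem A follows from \eqref{eq:mu} and \eqref{eq:key}. Since $\mu(-\bar\zeta)=\ol{\mu(\zeta)}$, the second integral is twice the real part of the integral over the half-annulus in $H$.

Put $\varphi=\log(1+|G|^2)$, so that $\mu=2\xi\varphi_{\bar\zeta}$ and $0\le\Delta\varphi\le4|G'|^2$. In the coordinates $\zeta=e^{\tau+i\theta}$,
$$\re\frac\mu{\zeta^2}\,d\xi\,d\eta=(\varphi_\tau\cos^2\theta+\varphi_\theta\cos\theta\sin\theta)\,d\tau\,d\theta .$$
By Cauchy's estimates, the derivatives of $\varphi$ of order $j=1,2$ in these coordinates are $O(\cos^{-j}\theta)$. So we may differentiate $J(\tau)=\int_{-\pi/2}^{\pi/2}\varphi\cos^2\theta\,d\theta$ twice under the integral sign, and integrate by parts to get
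$$2\int\varphi_\theta\cos\theta\sin\theta\,d\theta=\int\varphi_{\theta\theta}\cos^2\theta\,d\theta
=\int(\varphi_{\tau\tau}+\varphi_{\theta\theta})\cos^2\theta\,d\theta-J'' .$$
Hence, integrating over $H\cap\{1<|\zeta|<R\}$,
$$\re\iint\frac\mu{\zeta^2}\,d\xi\,d\eta=\Big[J-\tfrac12J'\Big]_0^{\log R}
+\frac12\iint\frac{\xi^2}{|\zeta|^2}\,\Delta\varphi\,d\xi\,d\eta .$$
The last integral converges by \eqref{eq:key}. Since $G$ has an angular limit, dominated convergence shows that $J$ has a limit and $J'\to0$. So Theorem A applies. The limit $b$ is positive because $\chi(H)=H$.
\end{proof}

Next we translate this into a comparison of $u$ with $V$.

\begin{lemma}\label{lem:omega}
There is $c\in(0,\infty)$ such that $\sup_{\Omega_R}|u-cV|=o(V(R))$ as $R\to\infty$.
\end{lemma}

\begin{proof}
We first show that, for some $c\in(0,\infty)$,
\begin{equation}\label{eq:stolz}
\frac{u(f(\zeta))}{V(f(\zeta))}\to c\quad\text{as $\zeta\to\infty$ nontangentially,}
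\end{equation}
and that, uniformly as $\zeta\to\infty$ in $H$,
\begin{equation}\label{eq:shift}
|\Phi(\zeta)-f(\zeta)|=2\xi|G(\zeta)|\le C|f(\zeta)|+o(|\zeta|).
\end{equation}
It is enough to check \eqref{eq:shift} in each angle $\xi\ge\e|\zeta|$, with $C$ independent of $\e$.

{\bf Case 1:} $G_\infty=0$. In such an angle $|\Phi-f|=o(\xi)$, which gives \eqref{eq:shift}. Since $\dist(\Phi,K)\ge\xi$, Harnack's inequality gives $V(f(\zeta))\sim V(\Phi(\zeta))\sim b\xi$. So \eqref{eq:stolz} holds with $c=2/b$.

{\bf Case 2:} $G_\infty>0$. Integrating $h'$ and $g'$, we have in such an angle
$$f(\zeta)=\zeta/G_\infty-G_\infty\bar\zeta+o(|\zeta|),\qquad
\Phi(\zeta)=(1/G_\infty+G_\infty)\zeta+o(|\zeta|).$$
The first formula gives \eqref{eq:shift}. By the Julia--Wolff lemma \cite[\S4.3]{Pom}, $F(z)/z$ has a finite angular limit $a\ge0$ at infinity in $H$. The second formula and Lemma \ref{lem:conf} show that $a>0$. Thus $V(f(\zeta))\sim a(1/G_\infty-G_\infty)\xi$, and \eqref{eq:stolz} follows.

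We next claim that, for some constant $L$ and all large $R$,
\begin{equation}\label{eq:confine}
|f^{-1}(z)|<LV(R)\qquad(z\in\Omega_R).
\end{equation}
If this fails, there is a path in $f^{-1}(\Omega_R)$ that starts at $f^{-1}(1)$ and ends when it first reaches $|\zeta|=LV(R)$. Recall that $V(R)=O(R)$. So by \eqref{eq:shift}, for large $R$ the image of the path under $\Phi$ lies in $|z|<C_2R$, with $C_2\ge1$ independent of $L$. This image is a path in $D$ starting at a fixed point, so it lies in $\Omega_{C_2R}$. At its end, Lemmas \ref{lem:conf} and \ref{lem:F}(b) give
$$\tfrac12bLV(R)\le|F\circ\Phi|\le CC_2V(R).$$
This is false for large $L$, which proves \eqref{eq:confine}.

Now fix $\e>0$ and let $z\in\Omega_R$. If $u(z)\ge\e V(R)$, then by \eqref{eq:confine} the point $f^{-1}(z)$ is large and lies in a fixed angle. So \eqref{eq:stolz} gives $u(z)-cV(z)=o(V(R))$. If $u(z)<\e V(R)$, let $\zeta=\Phi^{-1}(z)$. Then $2\xi\le u(z)$ by Lemma \ref{lem:phi}, and $\chi(\zeta)=F(z)=O(V(R))$. By Lemma \ref{lem:conf},
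$$V(z)=b\xi+o(V(R))\le(b\e/2+o(1))V(R).$$
These estimates are uniform in $z$, and $\e$ is arbitrary.
\end{proof}

Since $S_\lambda\cap\{|z|<R\}\subset\Omega_R$, Lemma \ref{lem:omega} contains the last assertion of the theorem. With Lemma \ref{lem:F}(c), it also gives $M(r)\ge(c-o(1))B(r)$.

For the opposite inequality, we must deal with points that can be reached from $H$ only by a long detour. Let $|z_r|=r$ and $u(z_r)=M(r)$. Let $R=2^jr$, where $j\ge0$ is the least integer such that $z_r\in\Omega_{2R}$. Along any sequence $r\to\infty$ on which $R/r$ is bounded, Lemma \ref{lem:omega} gives $M(r)\le(c+o(1))B(r)$. So we may assume that $R/r\to\infty$.

Let $\Omega'$ be the component of $D\cap\{|z|<R\}$ containing $z_r$. It differs from $\Omega_R$, so it lies in $\{x<0\}$. It also lies in $\Omega_{2R}$, so
$$u\le cV+\e V(R)\quad\text{in }\Omega',\qquad\text{where }\e=\e(R)\to0 .$$

Let $\widetilde V$ be the bounded harmonic function in $H\cap\{|z|<R\}$ that equals $V$ on the semicircle and $0$ on the diameter. Then $\widetilde V\le V$. By Lemma \ref{lem:F}(c) and the maximum principle, $V(z)\le\widetilde V(-\bar z)$ in $\Omega'$. Fix a small $\delta>0$ and put $s=\delta R$, so that eventually $r<s$. By \eqref{eq:hopf}, $\widetilde V(z)/x\le(1+C\delta)\widetilde V(r)/r$ for $|z|\le s$. Therefore
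\begin{equation}\label{eq:near}
u\le m|x|+\e V(R)\quad\text{in }\Omega'\cap\{|z|\le s\},\qquad m=c(1+C\delta)\frac{V(r)}r .
\end{equation}
Note that $m$ stays bounded.

We remove the error term in \eqref{eq:near} with the barrier
$$P=y^2-x^2-u^2+(2+2m^2)s|x| .$$
On $\Sigma$ the functions $x,y,u$ are harmonic. The squared lengths of their intrinsic gradients are each at most $1$ and have sum $2$. Hence $P$ is superharmonic on the part of $\Sigma$ over $\Omega'$.

Consider the boundary of $\Omega'\cap\{|z|<s\}$. At points of $K$ we have $u=0$ and $P\ge0$. At points with $|z|=s$, \eqref{eq:near} gives $P\ge s^2-2\e^2V(R)^2\ge s^2/2$ for large $r$. By the maximum principle on $\Sigma$,
$$u\le m|x|+2\e V(R)s^{-2}P\quad\text{in }\Omega'\cap\{|z|<s\}.$$
Since $P(z_r)\le Csr$ and $V(R)/R\le V(r)/r$, we conclude that
$$M(r)\le\big(c(1+C\delta)+C\e/\delta\big)V(r).$$
Finally, use $V(r)\le B(r)$, let $r\to\infty$, and then let $\delta\to0$. This proves \eqref{eq:main}. \qed

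\subsection{Two consequences}

Let $D$ and $u$ be as in Theorem \ref{thm:main}. The Julia--Wolff lemma, applied to $F(z^{\lambda/\pi})$, shows that $F(z)/z^{\pi/\lambda}$ tends to a limit $a\in[0,\infty)$ in every smaller sector $S_{\lambda'}$.

\begin{cor}\label{cor:sector}
We have $M(r)/r^{\pi/\lambda}\to ca$. Thus if $a>0$, every solution on $D$ has $M(r)$ asymptotic to a positive multiple of $r^{\pi/\lambda}$. If $a=0$, every solution satisfies $M(r)=o(r^{\pi/\lambda})$.
\end{cor}

\begin{proof}
We show that $B(r)/r^{\pi/\lambda}\to a$. If $a=0$, this follows from $B(r)\le CV(r)$. If $a>0$, Hurwitz's theorem gives $F^{-1}(\zeta)\sim(\zeta/a)^{\lambda/\pi}$ nontangentially. Let $z\in\ol H$ satisfy $|z|=r$ and $V(z)=B(r)$. By Lemma \ref{lem:F}, $F(z)$ lies in a fixed angle. Hence $V(r)\le B(r)\le|F(z)|$, and both outer terms are asymptotic to $ar^{\pi/\lambda}$.
\end{proof}

Now suppose that outside some disk $D$ is given by $\theta_1(r)<\theta<\theta_2(r)$ in polar coordinates, where $\theta_j\in C^1$ and
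\begin{equation}\label{eq:reg}
r\theta_j'(r)\to0,\qquad\int^\infty r\,\theta_j'(r)^2\,dr<\infty\qquad(j=1,2).
\end{equation}
If $\Theta=\theta_2-\theta_1$ is bounded away from zero, Warschawski's formula \cite[\S\S7, 18]{War} states that, uniformly in $\theta$ and with a real constant $C$,
\begin{equation}\label{eq:war}
\log F(re^{i\theta})=C+\pi\int_{r_0}^r\frac{dt}{t\Theta(t)}
+i\pi\,\frac{2\theta-\theta_1(r)-\theta_2(r)}{2\Theta(r)}+o(1).
\end{equation}
Theorem \ref{thm:main} therefore gives an explicit formula.

\begin{cor}\label{cor:war}
If $D$ as in Theorem \ref{thm:main} has this form and satisfies \eqref{eq:reg}, then for every solution there is $C\in(0,\infty)$ with
$$M(r)\sim C\exp\Big(\pi\int_{r_0}^r\frac{dt}{t\Theta(t)}\Big).$$
\end{cor}

\section{Examples}

The first example shows that the rates in Theorem \ref{thm:main} need not be powers of $r$. The others show what happens when its hypotheses are relaxed.

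\subsection{Rates just below linear}

Let $0<\alpha\le1$, $h'(\zeta)=(\log(\zeta+3))^\alpha$, $g'=-1/h'$ and $h(0)=g(0)=0$, with height $2\xi$. On $\ol H$ we have $|h'|>1$ and $\re h'>0$, and $f=h+\bar g\sim\zeta(\log|\zeta|)^\alpha$ at infinity.

Since $y_\eta=\re(h'+1/h')>0$, the function $y$ increases from $-\infty$ to $\infty$ on each vertical line. So its level sets are connected curves. The Jacobian of $f$ does not vanish, so $x$ is strictly monotone on each of them. Thus $f$ is univalent, and $D=f(H)$ is bounded by a Jordan arc. The derivative $x_\eta=-\im(h'-1/h')$ has the sign of $-\eta$. Hence $x\le0$ on $\partial D$, and $D\supset H$. Here
$$M(r)\sim2r/(\log r)^\alpha .$$
By Theorem \ref{thm:main}, every solution on this domain has the same growth up to a constant factor.

\subsection{Sectors of opening less than $\pi$}

Consider the piece of a catenoid
$$u=\sqrt{\cosh^2x-y^2}-2,\qquad D=\{x>0,\ \cosh^2x>y^2+4\}.$$
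This domain is bounded by a Jordan arc and contains a translate of $S_\lambda$ for every $\lambda<\pi$. By \eqref{eq:war}, $B(r)\sim Cr$, while $M(r)$ grows exponentially. So the range of $\lambda$ in Theorem \ref{thm:main} cannot be enlarged.

\subsection{A halfplane and two boundary arcs}

For $w\in H$, let
$$h'(w)=\frac{(w+1)^3}{w^2(w+\frac13)},\qquad g'(w)=-\frac{(w-1)^2(w+\frac13)}{w^2(w+1)} .$$
Then $|g'|<|h'|$ and $h'g'=-(1-w^{-2})^2$. These data define a minimal surface with height $2\re(w+1/w)$ and projection $f=x+iy$, where
\begin{align*}
x&=\tfrac83\re\Big(\log(3w+1)+\log(w+1)-\frac1w\Big),\\
y&=\im\Big(2w-\frac{10}{3w}+\tfrac83\log\frac{3w+1}{w+1}\Big).
\end{align*}
Along each ray from $0$ in $H$, the function $x$ increases from $-\infty$ to $\infty$ with positive derivative. So its level sets are connected curves, and $f$ is univalent as before. Also $f\to\infty$ as $w\to0$ or $w\to\infty$. Hence we obtain a solution of \eqref{eq:bvp} on the simply connected domain $D=f(H)$, which is bounded by the images of the two imaginary half-axes.

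For $w=it$, the coordinate $y$ has the sign of $t$, and
$$x=\tfrac43\log\big((1+9t^2)(1+t^2)\big)>0 .$$
Thus $\partial D$ consists of two disjoint Jordan arcs, and $D$ contains the halfplane $x<0$. As $w\to+\infty$ along the real axis, $x=\frac{16}3\log w+O(1)$, $y=0$, and the height is asymptotic to $2w$. Therefore
$$M(r)\ge Ce^{3r/16}\quad\text{for some $C>0$ and all large $r$.}$$
So the connectedness of $K$ cannot be dropped when $\lambda=\pi$. In particular, Problem 3 of \cite{LW} has a negative answer in general, although by Corollary \ref{cor:sector} the answer is positive when $K$ is connected and unbounded.

\subsection{Spirals}

The sector cannot be replaced by a lower bound on $\Theta(r)$. Let $0<\alpha\le1$ and $\sigma>\alpha\pi/2$. Take $h'=e^\sigma\zeta^{i\alpha}$ and $g'=-1/h'$, with height $2\xi$. Then $|h'|>1$ and
$$f(te^{i\theta})=\frac{2t^{1+i\alpha}}{1+i\alpha}\sinh(\sigma-\alpha\theta+i\theta).$$
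The quantity $\arg f-\alpha\log|f|$ depends only on $\theta$. It is strictly monotone because the Jacobian does not vanish, and its total increase is
$$\Theta=\pi+\alpha\log\frac{\cosh(\sigma+\alpha\pi/2)}{\cosh(\sigma-\alpha\pi/2)},\qquad \pi<\Theta<\pi(1+\alpha^2).$$
So $f$ maps $H$ univalently onto a logarithmic spiral sector that meets every circle $|z|=r$ in an arc of angle $\Theta$. Every $\Theta\in(\pi,2\pi)$ occurs in this way.

By homogeneity, $M(r)$ is a multiple of $r$. But $F$ is a multiple of $z^{\pi(1-i\alpha)/\Theta}$, so $B(r)$ is a multiple of $r^{\pi(1+\alpha^2)/\Theta}$. Hence $M(r)/B(r)\to0$.

\section{Problems}

\quad I. Theorem \ref{thm:main} attaches a number $c$ to each solution.

{\bf Problem 1.} Does $c$ determine $u$?

\medskip
\quad II. Lemma \ref{lem:omega} compares $u$ with $cV$ only on the main component of $D\cap\{|z|<R\}$.

{\bf Problem 2.} Is $u(z)=cV(z)+o(B(|z|))$ throughout $D$?

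\medskip
\quad III. Our proof uses the global coordinate of Lemma \ref{lem:param}, and does not cover multiply connected domains.

{\bf Problem 3.} Let $D$ be any domain containing a sector of opening greater than $\pi$, and let $V$ be the Martin function associated with that sector. Does $M(r)/B(r)$ converge, and can the limit be zero?

\end{document}
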